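# A short proof of last-iterate convergence in zero-sum networked separable Markov games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma (2026) proved that, in finite-horizon zero-sum networked separable Markov games, the last iterate of entropy-regularized optimistic multiplicative weights (ER-OMWU) is an $\epsilon$-Nash equilibrium after $\widetilde O(N^2H^3\log A/\epsilon)$ iterations. We give a short self-contained proof, consisting of one lemma about a normal-form game and one backward induction. The proof also allows the step size $1/(4N)$ in place of $1/(16N^2H)$. This improves the bound to $\widetilde O(NH^2\log A/\epsilon)$ for the same algorithm.

## 1. Setting and results

### The game

There are $N\ge2$ players, a finite state set, and $H$ stages. Player $i$ has a finite action set $\mathcal A_i$, and $A=\max_i|\mathcal A_i|\ge2$. The rewards and transitions satisfy

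$$
r_{h,i}(s,a)=\sum_{j\ne i}r_{h,i,j}(s,a_i,a_j),\qquad |r_{h,i,j}|\le1,\qquad \sum_i r_{h,i}(s,a)=0, \tag{1}
$$

$$
P_h(\cdot\mid s,a)=\sum_j w_{h,j}(s)\,P_{h,j}(\cdot\mid s,a_j), \tag{2}
$$

where $(w_{h,j}(s))_j$ and each $P_{h,j}(\cdot\mid s,a_j)$ are probability vectors.

Every zero-sum networked separable Markov game in the sense of [1] has this form. In such a game $r_{h,i,j}=0$ off the edges of a graph. Either the weights are supported on the *controllers* (the players adjacent to all others), or there are no controllers and $P_h$ ignores the actions. We will not need the graph.

A *profile* $y=(y_1,\dots,y_N)$ consists of one mixed action per player. A mixed action in the argument of a function denotes expectation, with players randomizing independently. A *policy* $\sigma$ assigns a profile $\sigma_h(s)$ to each stage and state. Let $V^\sigma_{1,i}(s)$ be player $i$'s expected total reward from initial state $s$, and set

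$$
\operatorname{NE-Gap}(\sigma)=\max_{s,\,i,\,\mu_i}\Big(V_{1,i}^{\mu_i,\sigma_{-i}}(s)-V_{1,i}^{\sigma}(s)\Big),
$$

where $\mu_i$ ranges over Markov policies of player $i$.

### The algorithm

Fix $\eta,\tau>0$ and write

$$\alpha=\eta\tau,\qquad \beta=1-\alpha .$$

ER-OMWU starts from uniform policies $\pi^0=\bar\pi^0$ and from $Q^0_{h,i}=r_{h,i}$. For $t\ge1$ it computes the following, where (4) runs backward in $h$ from $V^t_{H+1,i}=0$:

$$
\bar\pi^t_{h,i}(a_i|s)\propto\pi^{t-1}_{h,i}(a_i|s)^\beta\exp\!\big(\eta\,Q^{t-1}_{h,i}(s,a_i,\bar\pi^{t-1}_{h,-i}(s))\big), \tag{3}
$$

$$
Q^t_{h,i}=\beta Q^{t-1}_{h,i}+\alpha\big(r_{h,i}+P_hV^t_{h+1,i}\big),\qquad V^t_{h,i}(s)=Q^t_{h,i}(s,\bar\pi^t_h(s)), \tag{4}
$$

$$
\pi^t_{h,i}(a_i|s)\propto\pi^{t-1}_{h,i}(a_i|s)^\beta\exp\!\big(\eta\,Q^{t}_{h,i}(s,a_i,\bar\pi^{t}_{h,-i}(s))\big). \tag{5}
$$

This is Algorithm 1 of [1]. There, $Q^t_{h,i}$ is stored as a sum over the edges at $i$, with $r_{h,i}$ and $P_h$ split among those edges. Summing the edge updates gives (4), so the iterates are identical.

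### Previous results

Park, Zhang and Ozdaglar [2] introduced these games and solved them by value iteration; see also Kalogiannis and Panageas [3]. Linear convergence of ER-OMWU to the quantal response equilibrium (QRE) is due to Cen, Wei and Chi [4] for matrix games, and to Ao, Cen and Chi [5] for zero-sum polymatrix games. Cen, Chi, Du and Xiao [6] obtained a last-iterate bound $\widetilde O(H^3/\epsilon)$ for two-player zero-sum episodic Markov games. For the multi-player setting, the preprint [7] states a bound $\widetilde O(N^2H^2S\log A/\epsilon)$ that depends on the number $S$ of states.

The result we reprove is the following. The only previous proof of it that we know is the original one.

**Ma's theorem** ([1, Theorem 3.1]). *If $0<\eta\le\min\{\frac1{16N^2H},\frac1{2\tau}\}$, there is $C=C(N,H,A,\eta,\tau)$ such that for all $T\ge1$,*

$$
\operatorname{NE-Gap}(\bar\pi^T)\le C\,(T+H+2)^{2H}(1-\eta\tau)^{T/2}+\tau H\log A .
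$$

*For $\epsilon\in(0,1]$, $\eta=\frac1{16N^2H}$ and $\tau=\frac{\epsilon}{2H\log A}$, one has $\log C=O\big(H\log\frac{NH\log A}{\epsilon}\big)$, and the gap is at most $\epsilon$ after $\widetilde O(N^2H^3\log A/\epsilon)$ iterations.*

### What is new

Our main contribution is the short proof. It yields a stronger statement, with a wider range of step sizes, an explicit constant, and the factor $T^{H/2}$ in place of $(T+H+2)^{2H}$.

**Theorem 1.** *If $0<\eta\le\min\{\frac1{4N},\frac1{2\tau}\}$, then for every $T\ge1$,*

$$
\operatorname{NE-Gap}(\bar\pi^T)\le\left(\frac{8N^2H\sqrt{T+\log A}}{\eta\tau}\right)^{\!H}(1-\eta\tau)^{T/2}+\tau H\log A .
$$

**Corollary 2.** *Ma's theorem holds. Moreover, for $\epsilon\in(0,1]$, $\eta=\frac1{4N}$ and $\tau=\frac{\epsilon}{2H\log A}$, the gap is at most $\epsilon$ for all $T\ge T_0$, where*

$$T_0=O\!\left(\frac{NH^2\log A}{\epsilon}\,\log\frac{NH\log A}{\epsilon}\right).$$

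We use three standard facts without proof:

- Brouwer's theorem: a continuous self-map of a nonempty compact convex subset of $\mathbb R^n$ has a fixed point.
- Pinsker's inequality: $\|u-v\|_1^2\le2\,\mathrm{KL}(u\|v)$ for probability vectors $u,v$.
- Hoeffding's lemma: $\log\mathbb E e^X-\mathbb EX\le c^2/2$ if $|X|\le c$.

## 2. One normal-form game with errors

View a profile as one long vector with $N$ blocks, and put $\mathrm{KL}(y\|x)=\sum_i\mathrm{KL}(y_i\|x_i)$. Logarithms and quotients act coordinatewise. Write $f\equiv g$ if $f-g$ is constant on each block. In that case $f$ and $g$ have the same inner product with any difference of two profiles.

For profiles $x,y$ with positive entries,

$$
\|y-x\|_1^2\le2N\,\mathrm{KL}(y\|x), \tag{P}
$$

$$
\log x\equiv\log y+f\quad\Longrightarrow\quad 2\,\mathrm{KL}(y\|x)\le N\|f\|_\infty^2 . \tag{H}
$$

Inequality (P) is Pinsker's inequality combined with Cauchy–Schwarz over the blocks. Implication (H) is Hoeffding's lemma, because $\mathrm{KL}(y_i\|x_i)=\log\mathbb E_{y_i}e^{f_i}-\mathbb E_{y_i}f_i$.

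**Lemma 3.** *Let $\eta,\tau$ be as in Theorem 1. Let $R$ be a matrix with entries in $[-1,1]$ such that $\langle y,Ry\rangle=0$ for every profile $y$. Let $b$ be a vector and $p$ a positive profile with $\tau\log p\equiv Rp+b$. Suppose that $x_0=y_0$ is uniform and that the positive profiles $x_t,y_t$ satisfy, for $t\ge 1$,*

$$
\log y_t\equiv\beta\log x_{t-1}+\eta g_{t-1},\qquad \log x_t\equiv\beta\log x_{t-1}+\eta g_t,
$$

*where $g_t=Ry_t+b+e_t$. If $D\ge1$ and $\|e_t\|_\infty\le D\beta^{t/2}$ for $0\le t\le T$, then*

$$
\|y_t-p\|_1\le\frac{2N}{\alpha}\sqrt{T+\log A}\;D\beta^{t/2}\qquad(1\le t\le T).
$$

*Proof.* Fix $1\le t\le T$ and put $z_t=y_t-p$. The quadratic form $U(v)=\langle v,Rv\rangle$ vanishes on profiles, so the parallelogram law gives

$$U(z_t)=2U(y_t)+2U(p)-4U\big(\tfrac{y_t+p}2\big)=0 .$$

Subtracting $\alpha\log p\equiv\eta(Rp+b)$ from the update for $x_t$ gives

$$\log(x_t/p)\equiv\beta\log(x_{t-1}/p)+\eta(Rz_t+e_t).$$

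Take the inner product with $z_t$. By the definition of KL, every positive profile $x$ satisfies $\langle z_t,\log(x/p)\rangle=\mathrm{KL}(p\|x)-\mathrm{KL}(y_t\|x)+\mathrm{KL}(y_t\|p)$. Since $U(z_t)=0$, we obtain

$$
\mathrm{KL}(p\|x_t)-\mathrm{KL}(y_t\|x_t)+\alpha\,\mathrm{KL}(y_t\|p)
=\beta\,\mathrm{KL}(p\|x_{t-1})-\beta\,\mathrm{KL}(y_t\|x_{t-1})+\eta\langle z_t,e_t\rangle. \tag{6}
$$

Next, $\log x_t\equiv\log y_t+\eta(g_t-g_{t-1})$. Since $\|Rv\|_\infty\le\|v\|_1$ and $\beta\ge\frac12$,

$$
\|g_t-g_{t-1}\|_\infty\le\|y_t-x_{t-1}\|_1+\|y_{t-1}-x_{t-1}\|_1+(1+\sqrt2)D\beta^{t/2}.
$$

Apply (H), then $(u+v+w)^2\le3(u^2+v^2+w^2)$, then (P). As $6N^2\eta^2\le\beta$ and $(1+\sqrt2)^2\le 6$, this gives

$$
2\,\mathrm{KL}(y_t\|x_t)\le\beta\,\mathrm{KL}(y_t\|x_{t-1})+\beta\,\mathrm{KL}(y_{t-1}\|x_{t-1})+18N\eta^2D^2\beta^t. \tag{7}
$$

Let $\Phi_t=\mathrm{KL}(p\|x_t)+\mathrm{KL}(y_t\|x_t)$. Adding (6) and (7) yields

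$$
\Phi_t+\alpha\,\mathrm{KL}(y_t\|p)\le\beta\Phi_{t-1}+\eta\langle z_t,e_t\rangle+18N\eta^2D^2\beta^t .
$$

By (P) and the AM–GM inequality, respectively,

$$
\alpha\,\mathrm{KL}(y_t\|p)\ge\frac{\alpha}{2N}\|z_t\|_1^2,\qquad
\eta\langle z_t,e_t\rangle\le\frac{\alpha}{4N}\|z_t\|_1^2+\frac{N\eta^2}{\alpha}D^2\beta^t .
$$

Also $N\eta^2(18+1/\alpha)\le10N\eta^2/\alpha\le1/\alpha$. Hence

$$
\Phi_t+\frac{\alpha}{4N}\|z_t\|_1^2\le\beta\Phi_{t-1}+\frac{D^2\beta^t}{\alpha}.
$$

Divide by $\beta^t$ and sum over $t$. Since $\Phi_T\ge0$ and $\Phi_0\le N\log A$,

$$
\frac{\alpha}{4N}\sum_{t=1}^T\beta^{-t}\|z_t\|_1^2\le N\log A+\frac{TD^2}{\alpha}\le\frac N\alpha(T+\log A)D^2. \tag{8}
$$

Each term of the sum is at most the whole sum, which proves the lemma. ∎

## 3. Proof of Theorem 1

Fix $T\ge1$ and let $M=8N^2H\sqrt{T+\log A}/\alpha$. Note that $M\ge4NH$.

### Step 1. A reference policy

Set $V^*_{H+1,i}=0$. For $h=H,\dots,1$, define $Q^*_{h,i}=r_{h,i}+P_hV^*_{h+1,i}$. At each state $s$, Brouwer's theorem applied to the logit response map gives a profile $p=p_h(s)$ with

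$$
p_i(a_i)\propto\exp\big(Q^*_{h,i}(s,a_i,p_{-i})/\tau\big)\qquad\text{for all } i .
$$

This is a QRE in the sense of [8]. Put $V^*_{h,i}(s)=Q^*_{h,i}(s,p)$. For every mixed action $\nu$ of player $i$,

$$
Q^*_{h,i}(s,\nu,p_{-i})-V^*_{h,i}(s)=\tau\langle\nu-p_i,\log p_i\rangle\le-\tau\langle p_i,\log p_i\rangle\le\tau\log A. \tag{9}
$$

Since $|r_{h,i}|\le N$, we have $|Q^*_{h,i}|,|V^*_{h,i}|\le NH$. Changing one player's mixed action at a time therefore gives, for all profiles $y,y'$,

$$
|Q^*_{h,i}(s,y)-Q^*_{h,i}(s,y')|\le NH\|y-y'\|_1. \tag{10}
$$

### Step 2. Backward induction

Define

$$
\delta_h^t=\max_i\|Q^t_{h,i}-Q^*_{h,i}\|_\infty,\qquad \rho_h^t=\max_s\|\bar\pi^t_h(s)-p_h(s)\|_1 .
$$

We first check that Lemma 3 applies at each $(h,s)$. Let $R$ have blocks $R_{ij}=r_{h,i,j}(s,\cdot,\cdot)$ and $R_{ii}=0$. By (1), its entries lie in $[-1,1]$, and $\langle y,Ry\rangle=\sum_ir_{h,i}(s,y)=0$ for every profile $y$. By (2), only one summand of $P_hV^*_{h+1,i}$ depends on $a_i$, namely

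$$b_i(a_i)=w_{h,i}(s)\sum_{s'}P_{h,i}(s'|s,a_i)\,V^*_{h+1,i}(s').$$

Thus $\big(Q^*_{h,i}(s,\cdot,y_{-i})\big)_i\equiv Ry+b$ for every profile $y$. In particular, $p=p_h(s)$ satisfies $\tau\log p\equiv Rp+b$. Updates (3) and (5) are now the recursion of Lemma 3, with

$$
x_t=\pi^t_h(s),\qquad y_t=\bar\pi^t_h(s),\qquad e_{t,i}=(Q^t_{h,i}-Q^*_{h,i})(s,\cdot,y_{t,-i}),
$$

and $\|e_t\|_\infty\le\delta_h^t$.

We claim that for every $h$,

$$
\delta_h^t\le M^{H-h}\beta^{t/2}\qquad(0\le t\le T), \tag{11}
$$

$$
NH\rho_h^t\le\tfrac14M^{H-h+1}\beta^{t/2}\qquad(1\le t\le T). \tag{12}
$$

At each stage, (11) implies (12) by Lemma 3 with $D=M^{H-h}$. At stage $H$, (11) holds because $Q^t_{H,i}=r_{H,i}=Q^*_{H,i}$.

Suppose both bounds hold at a stage $h\ge2$, and write $B=M^{H-h+1}$. For $1\le t\le T$, (4) and (10) give

$$
\|V^t_{h,i}-V^*_{h,i}\|_\infty\le\delta_h^t+NH\rho_h^t\le\tfrac12B\beta^{t/2}.
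$$

Subtracting $Q^*_{h-1,i}=r_{h-1,i}+P_{h-1}V^*_{h,i}$ from the update (4) at stage $h-1$, we get

$$
\delta^t_{h-1}\le\beta\,\delta^{t-1}_{h-1}+\tfrac\alpha2B\beta^{t/2}.
$$

Initially $\delta^0_{h-1}\le\max_i\|V^*_{h,i}\|_\infty\le NH\le B$. Since $\sqrt\beta+\alpha/2\le1$, induction on $t$ gives $\delta^t_{h-1}\le B\beta^{t/2}$ for $0\le t\le T$. This is (11) at stage $h-1$, and the claim follows.

### Step 3. The Nash gap

Let $\sigma$ be any policy, and let $s_1=s,s_2,\dots$ be its state sequence. Substituting $r_{h,i}=Q^*_{h,i}-P_hV^*_{h+1,i}$ into the total reward and telescoping gives

$$
V^\sigma_{1,i}(s)-V^*_{1,i}(s)=\mathbb E_\sigma\sum_{h=1}^H\Big[Q^*_{h,i}(s_h,\sigma_h(s_h))-V^*_{h,i}(s_h)\Big].
$$

For a deviation $\sigma=(\mu_i,\bar\pi^T_{-i})$, the $h$-th bracket is at most $\tau\log A+NH\rho_h^T$, by (10) and (9). For $\sigma=\bar\pi^T$, it is at least $-NH\rho_h^T$, by (10). Subtracting and using (12),

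$$
\operatorname{NE-Gap}(\bar\pi^T)-\tau H\log A\le2NH\sum_{h=1}^H\rho_h^T\le\tfrac12\beta^{T/2}\sum_{k=1}^HM^k\le M^H\beta^{T/2}.
$$

This proves Theorem 1. ∎

## 4. Proof of Corollary 2

Since $T+\log A\le T(1+\log A)$, Theorem 1 gives

$$
\operatorname{NE-Gap}(\bar\pi^T)\le C\,T^{H/2}\beta^{T/2}+\tau H\log A,\qquad
C=\left(\frac{8N^2H\sqrt{1+\log A}}{\alpha}\right)^{\!H}.
$$

As $\frac1{16N^2H}\le\frac1{4N}$ and $T^{H/2}\le(T+H+2)^{2H}$, this proves the inequality in Ma's theorem for its full range of parameters.

Now let $\tau=\frac{\epsilon}{2H\log A}$ and $\frac1{16N^2H}\le\eta\le\frac1{4N}$. These parameters are admissible because $\tau<1$, and $\tau H\log A=\epsilon/2$. Put $\Lambda=\log\frac{NH\log A}{\epsilon}$. Since

$$\frac1\alpha=\frac{2H\log A}{\eta\epsilon}\le\frac{32N^2H^2\log A}{\epsilon},$$

we have $\log C=O(H\Lambda)$, as required.

The inequality $u\le e^u$ at $u=\alpha T/(2H)$ gives $T^{H/2}\le(2H/\alpha)^{H/2}e^{\alpha T/4}$. Together with $\beta\le e^{-\alpha}$, this shows that $C\,T^{H/2}\beta^{T/2}\le\epsilon/2$ for all $T\ge T_0$, where

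$$
T_0=\frac4\alpha\left(\log\frac{2C}{\epsilon}+\frac H2\log\frac{2H}{\alpha}\right)=O\!\left(\frac{H^2\log A}{\eta\,\epsilon}\,\Lambda\right).
$$

Taking $\eta=\frac1{16N^2H}$ gives Ma's iteration bound. Taking $\eta=\frac1{4N}$ gives the improved one. ∎

## 5. Comparison with the earlier proof, and credit

Several ingredients are inherited. Identity (6) and the use of a two-term KL potential follow the standard analysis of optimistic mirror descent [9], in the regularized form used in [1, 4, 5, 6]. Comparing the iterates with a stagewise QRE, backward in $h$, is the plan of [1, 6]. The telescoping identity in Step 3 is the performance difference lemma [10]. Transitions of the form (2) are the additive transitions of [11], as noted in [2].

The proof is shorter than that of [1] for four reasons.

1. **One policy recursion suffices.** The dissipation term in (6), summed with exponential weights in (8), already bounds the distance from every played policy to the QRE. In [1], that distance comes from a second recursion, for $\mathrm{KL}(p\|y_t)$ (Lemma C.1 there).

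2. **The regularized gap is never estimated.** The entropy cost is paid once, at the reference policy, in (9). After that we need only the Lipschitz bound (10) for unregularized payoffs. This removes the QRE-gap estimate and the three-term decomposition built around it (Lemmas 3.4 and 3.2, and Appendices D and B, of [1]).

3. **The induction carries one number per stage.** Fixing $T$ first reduces the hypothesis to (11), in which each stage costs a factor $M$. This replaces the unrolled value recursion and the system of three coupled error sequences with polynomial weights (Lemmas C.2 and C.3 of [1]).

4. **Players interact only through the reward matrix.** Up to blockwise constants, continuation values contribute only the vector $b$ and the error $e_t$. We therefore need no edge decomposition of the $Q$-functions, no zero-sum property of the values, and no uniqueness of the QRE. Because $R$ has entries in $[-1,1]$ at every stage, the admissible step size does not depend on $H$.
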